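\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability for the 3D MHD system]{A short proof of stability for the 3D MHD system with dissipation in only one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin, Wu and Zhu proved that a constant magnetic field is globally stable in $H^4(\R^3)$ for the incompressible magnetohydrodynamic (MHD) system with viscosity in one direction and magnetic diffusion in two. We give a short, self-contained proof, valid in $H^m$ for every integer $m\ge3$. One product estimate bounds all commutators and the pressure term in $L^2$ by the energy norm times the dissipation norm. Only one term of the energy estimate needs a further argument. It is cancelled by inserting a symmetric matrix weight into the top-order energy, built from a combination of the magnetic field and the velocity used by Lai, Wu, Zhang and Zhao. The outcome is an explicit Lyapunov functional.
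\end{abstract}
\maketitle

\section{Introduction}

We study the incompressible MHD system on $\R^3$ with viscosity in the $x_1$-direction only and magnetic diffusion in the two horizontal directions,
\begin{equation}\label{mhd0}
\begin{cases}
\p_t u+u\cdot\na u-\p_1^2u+\na P=B\cdot\na B,\\
\p_t B+u\cdot\na B-\Delta_h B=B\cdot\na u,\\
\na\cdot u=\na\cdot B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $P$ the total pressure. We put $\Delta_h=\p_1^2+\p_2^2$, $\na_h=(\p_1,\p_2)$ and $v_h=(v_1,v_2)$. The fluid at rest in the field $e_2=(0,1,0)$ is a steady state. In terms of $b=B-e_2$ the Cauchy problem becomes
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u-\p_1^2u+\na P=b\cdot\na b+\p_2b,\\
\p_t b+u\cdot\na b-\Delta_h b=b\cdot\na u+\p_2u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}

For the Navier--Stokes equations with the viscous term $\p_1^2u$ alone, Paicu and Zhang \cite{PZ} obtained global small solutions in a domain bounded in $x_1$. To our knowledge the problem in $\R^3$ is open. In \eqref{mhd} the background field makes $\p_2u$ square integrable in time, but in $H^{m-1}$ when the solution is measured in $H^m$. This is one derivative short of what is needed to estimate directly terms such as
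\begin{equation}\label{bad}
\int_{\R^3}\p_2u_2\,|\p_3^mu|^2\,dx .
\end{equation}
Lin, Wu and Zhu \cite{LWZ1} overcame this loss of derivative and proved the case $m=4$ of the following theorem. Our purpose is to give a short proof.

\begin{theorem}\label{main}
Let $m\ge3$ be an integer. There are constants $\epsilon>0$ and $C_0\ge1$ with the following property. If $u_0,b_0\in H^m(\R^3)$ are divergence free and
$$
\|u_0\|_{H^m}+\|b_0\|_{H^m}\le\epsilon,
$$
then \eqref{mhd} has a global solution such that, for all $t>0$,
\begin{equation}\label{est}
\begin{split}
\|u(t)\|_{H^m}^2+\|b(t)\|_{H^m}^2
&+\int_0^t\big(\|\p_1u\|_{H^m}^2+\|\na_hb\|_{H^m}^2+\|\p_2u\|_{H^{m-1}}^2\big)\,d\tau\\
&\le C_0\big(\|u_0\|_{H^m}^2+\|b_0\|_{H^m}^2\big)\le\epsilon .
\end{split}
\end{equation}
The solution belongs to $C([0,\infty);H^\sigma)$ for all $\sigma<m$, is unique in $L^\infty_{\rm loc}([0,\infty);H^3)$, and is classical when $m\ge4$.
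\end{theorem}

The proof in \cite{LWZ1} works with the vorticity and the current density. It replaces $\p_2u$ in \eqref{bad} by means of the equation of $b$, and then replaces the resulting $\p_2^2b$ by means of the equation of $u$. A third substitution, from the equation of the current density, restores a symmetry lost along the way. In \cite{LWZ2} the same authors reached $H^3$ through time decay, under extra integrability assumptions on the data. Gao, Peng, Wu and Yao \cite{GPWY} also use decay, in a half space, for data in a negative Sobolev space.

The closest work is that of Lai, Wu, Zhang and Zhao \cite{LWZZ}, who proved the case $m=3$ (with $x_1$ and $x_3$ exchanged). They merge the first two substitutions into one that involves $b-\p_2u$, and they pair each of three terms like \eqref{bad} with a magnetic counterpart. The resulting integrals are estimated by inequalities for triple and quadruple products.

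\medskip
We now describe our argument. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^3)$, and $\int$ for the integral over $\R^3$. All constants, including those implicit in $\lesssim$ and $\sim$, depend only on $m$. Set
\begin{gather*}
U=(u,b),\qquad f=\p_3^mu,\qquad g=\p_3^mb,\qquad F=(f,g),\\
E=\|U\|_{H^m},\qquad D_0^2=\|\p_1u\|_{H^m}^2+\|\na_hb\|_{H^m}^2,\qquad
D^2=D_0^2+\|\p_2u\|_{H^{m-1}}^2 .
\end{gather*}
A solution is called smooth if $U\in C^1([0,T];H^k)$ for every $k$. Until Section \ref{sec-thm}, $U$ is a smooth solution with $E\le1$. Define
$$
\mathscr E_1=\frac12\|U\|^2+\frac12\sum_{i=1}^3\|\p_i^mU\|^2\sim E^2,
\qquad
\mathscr E_2=-(b,\p_2u)_{H^{m-1}} .
$$
We prove that, for some positive constants $c_0$ and $C_1$,
\begin{align}
\frac{d}{dt}\mathscr E_2+\frac12\|\p_2u\|_{H^{m-1}}^2&\le C_1D_0^2+C_1ED^2,\label{lb}\\
\frac{d}{dt}\mathscr E_1+c_0D_0^2&\le\mathcal W+C_1ED^2.\label{hb}
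\end{align}
The term $\mathcal W$ carries the whole loss of derivative. It is given by
\begin{equation}\label{defW}
\mathcal W=\int M(\p_2u)f\cdot f,\qquad
M(v)=m\,v_2\,I-\frac12(v\otimes e_2+e_2\otimes v).
\end{equation}
The matrix $M(v)$ is symmetric and linear in $v\in\R^3$. Up to an admissible error, $\mathcal W$ is a time derivative.

\begin{proposition}\label{prop}
Let $w=b-\p_2u$ and $\mathscr E_3=\int\big(M(w)f\cdot f+M(w)g\cdot g\big)$. Then
$$
|\mathscr E_3|\lesssim E^3,\qquad
\Big|\frac{d}{dt}\mathscr E_3-\mathcal W\Big|\lesssim ED^2 .
$$
\end{proposition}

It follows that $\mathscr E_1+\kappa\mathscr E_2-\mathscr E_3$, with a small $\kappa>0$, is a Lyapunov functional near the steady state. The reason for choosing $w$ is that the linearization of \eqref{mhd} gives $\p_tw=\p_2u+\p_1^2w$, and $x_1$-derivatives can be integrated by parts at no cost.

The idea of integrating \eqref{bad} by parts in time is due to \cite{LWZ1}. The quantity $w$ and the pairing of $f$ with $g$ appear in \cite{LWZZ}. The cross term $\mathscr E_2$ is used in \cite{LWZ1,LWZ2}, and correcting an energy by a cubic term is a general device (see, e.g., \cite{HITW}). Two things make the present proof short.

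First, we bound the commutators and the pressure term in $L^2$ by $ED$ \emph{before} pairing them with anything. This disposes of \eqref{lb} and of the horizontal derivatives in \eqref{hb} in a few lines. It also lets us treat the differentiated system, in Proposition \ref{prop}, as a linear system whose source is never expanded. Second, the bad terms and their counterparts are all generated by the one symmetric matrix $M(w)$. The successive substitutions thereby reduce to a single energy identity with four terms. We use no result from the papers above. The only outside ingredients are Sobolev embedding and the classical local existence theory.

Sections \ref{sec-lb} and \ref{sec-hb} contain the proofs of \eqref{lb} and \eqref{hb}. Proposition \ref{prop} is proved in Section \ref{sec-prop}, and Theorem \ref{main} in Section \ref{sec-thm}.

\section{Proof of (\ref{lb})}\label{sec-lb}

We begin with the product estimates used throughout the paper. The first is an anisotropic inequality of the type found in \cite{CW,WZ}. For $j\in\{1,2\}$ and $k\in\{0,1\}$ let
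$$
[\phi]_{j,k}=\|\phi\|_{H^k}^{1/2}\|\p_j\phi\|_{H^k}^{1/2}.
$$
Inside a norm, a product of vectors or tensors means the product of their lengths.

\begin{lemma}\label{aniso}
If one of $k_1,k_2,k_3$ equals $1$ and the other two equal $0$, then
\begin{equation}\label{tri}
\int|\phi|\,|\psi|\,|\chi|\lesssim[\phi]_{1,k_1}[\psi]_{2,k_2}\|\chi\|_{H^{k_3}} .
\end{equation}
In particular, by duality,
\begin{equation}\label{bi}
\|\phi\,\psi\|\lesssim[\phi]_{1,k}[\psi]_{2,1-k},\qquad k=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the functions are scalar. Recall that $\sup\theta^2\le\int_\R|\theta\theta'|$ for $\theta\in H^1(\R)$. Fix $x_3$ and let $|\cdot|_h$ be the $L^2$ norm in $(x_1,x_2)$. Then
$$
|\phi\psi|_h^2\le\int_\R\sup_{x_1}\phi^2\,dx_2\int_\R\sup_{x_2}\psi^2\,dx_1
\le|\phi|_h|\p_1\phi|_h\,|\psi|_h|\p_2\psi|_h .
$$
Hence the left side of \eqref{tri} is at most
$$
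\int_\R\big(|\phi|_h|\p_1\phi|_h\big)^{1/2}\,\big(|\psi|_h|\p_2\psi|_h\big)^{1/2}\,|\chi|_h\,dx_3 .
$$
The norms of the three factors in $L^2(dx_3)$ are at most $[\phi]_{1,0}$, $[\psi]_{2,0}$ and $\|\chi\|$. Since $\sup_{x_3}|\cdot|_h\le\|\cdot\|_{H^1}$, their suprema are at most $[\phi]_{1,1}$, $[\psi]_{2,1}$ and $\|\chi\|_{H^1}$. Take the supremum of one factor and apply the Cauchy--Schwarz inequality to the other two.
\end{proof}

By definition, $D$ dominates $\|\p_1U\|_{H^m}$, $\|\p_2b\|_{H^m}$ and $\|\na_hU\|_{H^{m-1}}$. Therefore
\begin{equation}\label{table}
\begin{aligned}
[\p^\alpha U]_{1,k}+[\p^\alpha b]_{2,k}&\lesssim\sqrt{ED}&&\text{if }|\alpha|+k\le m,\\
[\p^\alpha U]_{2,k}&\lesssim\sqrt{ED}&&\text{if }|\alpha|+k\le m-1 .
\end{aligned}
\end{equation}
If $\p^\alpha$ contains $\p_1$ or $\p_2$, then $\|\p^\alpha U\|_{H^k}\lesssim D$ in these ranges, so \eqref{table} also holds with $D$ in place of $\sqrt{ED}$.

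\begin{lemma}\label{prod}
Let $|\alpha|\le m$ and $|\beta|\le m$.
\begin{enumerate}
\item[(a)] If $|\alpha|+|\beta|\le m+1$, then $\|\p^\alpha U\,\p^\beta U\|\lesssim ED$. If in addition $\p^\alpha$ or $\p^\beta$ contains $\p_1$ or $\p_2$, the same norm is also $\lesssim E^{1/2}D^{3/2}$.
\item[(b)] If $|\alpha|+|\beta|\le m+2$, then $\|\p^\alpha U\,\p^\beta b\|\lesssim ED$.
\item[(c)] For any $\chi\in H^1$, we have $\int|\p^\alpha U|\,|\p^\beta b|\,|\chi|\lesssim ED\|\chi\|_{H^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{aniso} and \eqref{table}, with $\phi=\p^\alpha U$ and with $\psi$ the factor carrying $\p^\beta$. In (a) we may assume $|\beta|\le|\alpha|$. If $|\alpha|=m$, then $|\beta|\le1\le m-2$ and we take $k=0$ in \eqref{bi}. Otherwise both orders are at most $m-1$ and we take $k=1$. The second bound in (a) comes from the sentence after \eqref{table}. In (b), since $m+2<2m$, one of the two orders is less than $m$, and we give the index $1$ in \eqref{bi} to that factor. Part (c) is \eqref{tri} with $k_3=1$.
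\end{proof}

Part (a) also controls the pressure $P=\sum_{i,j}(-\Delta)^{-1}\p_i\p_j(u_iu_j-b_ib_j)$. Indeed,
$$
\Delta P=\sum_{i,j=1}^3\big(\p_ib_j\,\p_jb_i-\p_iu_j\,\p_ju_i\big),
$$
and each product here contains a horizontal derivative, because $\p_3u_3=-\na_h\cdot u_h$ and $\p_3b_3=-\na_h\cdot b_h$. By Plancherel's theorem and Leibniz's rule,
\begin{equation}\label{press}
\|\na^2P\|_{H^{m-1}}=\|\Delta P\|_{H^{m-1}}\lesssim\min\big\{ED,\ E^{1/2}D^{3/2}\big\}.
\end{equation}

\begin{proof}[Proof of \eqref{lb}]
Let $N_1=b\cdot\na b-u\cdot\na u$ and $N_2=b\cdot\na u-u\cdot\na b$. By Lemma \ref{prod}(a), both are $\lesssim ED$ in $H^{m-1}$. With all norms and inner products taken in $H^{m-1}$,
\begin{align*}
\frac{d}{dt}\mathscr E_2&=-(\p_tb,\p_2u)+(\p_2b,\p_tu)\\
&=-\|\p_2u\|^2-(\Delta_hb+N_2,\p_2u)+(\p_2b,\ \p_2b+\p_1^2u+N_1).
\end{align*}
The pressure has dropped out since $\na\cdot b=0$. The $H^{m-1}$ norms of $\Delta_hb$, $\p_2b$ and $\p_1^2u$ are $\lesssim D_0$, so Young's inequality gives \eqref{lb}.
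\end{proof}

\section{Proof of (\ref{hb})}\label{sec-hb}

We denote the material derivative by a dot, $\dot\phi=\p_t\phi+u\cdot\na\phi$, and recall that $B=e_2+b$. Applying $\p_i^m$ to \eqref{mhd} gives
\begin{equation}\label{diff}
\begin{aligned}
(\p_i^mu)\dot{\ }&=\p_1^2\p_i^mu+B\cdot\na\p_i^mb-\na\p_i^mP+r^i,\\
(\p_i^mb)\dot{\ }&=\Delta_h\p_i^mb+B\cdot\na\p_i^mu+s^i,
\end{aligned}
\end{equation}
where the sources are the commutators
$$
r^i=[\p_i^m,b\cdot\na]b-[\p_i^m,u\cdot\na]u,\qquad
s^i=[\p_i^m,b\cdot\na]u-[\p_i^m,u\cdot\na]b .
$$
They are sums of products $\p_i^lU\,\na\p_i^{m-l}U$ with $1\le l\le m$. By Lemma \ref{prod}(a),
\begin{equation}\label{source}
\|r^i\|+\|s^i\|\lesssim ED,\qquad i=1,2,3 .
\end{equation}

\begin{proof}[Proof of \eqref{hb}]
Pair \eqref{mhd} with $U$ and \eqref{diff} with $\p_i^mU$. The transport, coupling and pressure terms cancel because $u$ and $B$ are divergence free. Since $\|\phi\|^2+\sum_i\|\p_i^m\phi\|^2\sim\|\phi\|_{H^m}^2$, we obtain
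$$
\frac{d}{dt}\mathscr E_1+c_0D_0^2\le I_1+I_2+I_3,\qquad I_i=(r^i,\p_i^mu)+(s^i,\p_i^mb).
$$
For $i=1,2$ we have $\|\p_i^mU\|\le D$, and so $|I_1|+|I_2|\lesssim ED^2$ by \eqref{source}.

It remains to show that $|I_3-\mathcal W|\lesssim ED^2$. If $\na\cdot v=0$, then
$$
[\p_3^m,v\cdot\na]z=\sum_{l=1}^m\binom ml\Big(\p_3^lv_h\cdot\na_h\p_3^{m-l}z-(\na_h\cdot\p_3^{l-1}v_h)\,\p_3^{m-l+1}z\Big).
$$
Thus $I_3$ is a linear combination of integrals of components of
$$
F\ \p_3^nU\ \na_h\p_3^{m-n}U,\qquad 1\le n\le m .
$$
Suppose $n<m$. Take $k=1$ if $n=1$, and $k=0$ if $2\le n\le m-1$. By \eqref{tri} and \eqref{table}, the integral is
$$
\lesssim[F]_{1,0}\,[\p_3^nU]_{2,k}\,\|\na_h\p_3^{m-n}U\|_{H^{1-k}}\lesssim ED^2 .
$$
For $n=m$ the integrand has the form $F\,F\,\na_hU$. If one of the two factors $F$ is a component of $g$, Lemma \ref{prod}(c) bounds the integral by $ED\|\na_hU\|_{H^1}\le ED^2$. This covers the contributions of $(s^3,g)$ and of $([\p_3^m,b\cdot\na]b,f)$. What is left comes from $-([\p_3^m,u\cdot\na]u,f)$ and equals
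$$
\int\Big(m(\na_h\cdot u_h)|f|^2-(f_h\cdot\na_hu)\cdot f\Big)
=\mathcal W+\int\Big(m\,\p_1u_1|f|^2-f_1\,\p_1u\cdot f\Big).
$$
After an integration by parts in $x_1$, the last integral is $\lesssim\|u\,f\|\,\|\p_1f\|\lesssim ED^2$, by Lemma \ref{prod}(a).
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec-prop}

The proof is the energy estimate for \eqref{diff} with $i=3$, repeated with the matrix weight $S=M(w)$.

\begin{proof}[Proof of Proposition \ref{prop}]
Subtract $\p_2$ of the first equation in \eqref{mhd} from the second equation. The terms $\p_2^2b$ cancel, and we get
\begin{equation}\label{weq}
\dot w=\p_2u+\p_1^2w+\na\p_2P+Q,\qquad Q=(b+\p_2u)\cdot\na u-\p_2(b\cdot\na b).
\end{equation}
Since $m\ge3$ and $H^2\subset L^\infty$,
\begin{equation}\label{w1}
\|w\|_{L^\infty}\lesssim E,\qquad \|\p_1w\|_{L^\infty}+\|\p_2w\|_{H^1}\lesssim D .
\end{equation}
In particular $|\mathscr E_3|\lesssim E^3$. Moreover,
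\begin{equation}\label{w2}
\|w\,F\|+\|\p_1w\,F\|+\|\na w\,g\|\lesssim ED .
\end{equation}
The three bounds in \eqref{w2} follow from Lemma \ref{prod}(a), \eqref{w1} and Lemma \ref{prod}(b), respectively.

Because $S$ is symmetric,
$$
Sf\cdot(B\cdot\na g)+Sg\cdot(B\cdot\na f)=B\cdot\na(Sf\cdot g)-(B\cdot\na S)f\cdot g,
$$
and the first term on the right has integral zero. Using $\na\cdot u=0$ and \eqref{diff}, we find
$$
\frac{d}{dt}\mathscr E_3=J_1+2J_2+2J_3+2J_4,
$$
where
\begin{align*}
J_1&=\int\big(M(\dot w)f\cdot f+M(\dot w)g\cdot g\big),&
J_2&=-\int(B\cdot\na S)f\cdot g,\\
J_3&=(Sf,\p_1^2f)+(Sg,\Delta_hg),&
J_4&=(Sf,r^3-\na\p_3^mP)+(Sg,s^3).
\end{align*}
We bound $J_2$ by Lemma \ref{prod}(a) and (c), $J_3$ by one integration by parts, and $J_4$ by \eqref{source} and \eqref{press}. In view of \eqref{w1}, \eqref{w2} and $E\le1$,
\begin{align*}
|J_2|&\lesssim ED\|\p_2w\|_{H^1}+\|b\,f\|\,\|\na w\,g\|\lesssim ED^2,\\
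|J_3|&\lesssim\|w\|_{L^\infty}D^2+\big(\|\p_1w\,f\|+\|\na w\,g\|\big)D\lesssim ED^2,\\
|J_4|&\lesssim\|w\,F\|\,ED\lesssim ED^2 .
\end{align*}

In $J_1$ we insert the four terms of \eqref{weq}. The term $\p_2u$ produces $\mathcal W+\int M(\p_2u)g\cdot g$, and the last integral is $\lesssim ED^2$ by Lemma \ref{prod}(c). After an integration by parts in $x_1$, the term $\p_1^2w$ contributes at most a constant times
$$
\|\p_1w\,F\|\,\|\p_1F\|\lesssim ED^2 .
$$
For the pressure, \eqref{tri} and the second bound in \eqref{press} give
$$
\int|\na\p_2P|\,|F|^2\lesssim[F]_{1,0}\,[\na\p_2P]_{2,1}\,\|F\|
\lesssim\sqrt{ED}\ \|\na^2P\|_{H^2}\,E\lesssim E^2D^2 .
$$
Finally, $Q$ is a sum of products $\phi\psi$ in which each factor is a component of $U$, $\na U$ or $\na\p_2b$. For each such product, Lemma \ref{prod}(a) and (b) yield
$$
\int|\phi\psi|\,|F|^2\le\|\phi\,F\|\,\|\psi\,F\|\lesssim E^2D^2 .
$$
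Hence $|J_1-\mathcal W|\lesssim ED^2$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-thm}

We use local existence in the following form. If $U_0=(u_0,b_0)$ is divergence free and lies in every $H^k$, then \eqref{mhd} has a smooth solution on an interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|U_0\|_{H^3}$. This is given by the classical energy construction \cite[Section 3.2]{MB}. Indeed, the system truncated in frequency is an ordinary differential equation in $L^2$. Its linear terms do not increase any $H^k$ norm, and its top-order transport terms cancel. Moser's commutator estimate therefore gives
$$
\frac{d}{dt}\|U\|_{H^k}^2\le C_k\|U\|_{H^3}\|U\|_{H^k}^2,\qquad k\ge3,
$$
uniformly in the truncation. The case $k=3$ fixes $T$. Gronwall's inequality then bounds all higher norms on $[0,T]$, and one passes to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
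Since $|\mathscr E_2|\lesssim E^2\sim\mathscr E_1$, we can fix $\kappa>0$ such that $\kappa|\mathscr E_2|\le\frac12\mathscr E_1$ and $\kappa C_1\le\frac12c_0$. Put
$$
\mathscr E=\mathscr E_1+\kappa\mathscr E_2-\mathscr E_3,\qquad c_1=\tfrac14\min\{c_0,\kappa\}.
$$
For a smooth solution with $E\le1$, the estimates \eqref{lb}, \eqref{hb} and Proposition \ref{prop} give
$$
\frac{d}{dt}\mathscr E+2c_1D^2\le CED^2 .
$$
As $|\mathscr E_3|\lesssim E^3$, there is $\delta\in(0,1]$ such that
$$
\mathscr E\sim E^2\quad\text{and}\quad\frac{d}{dt}\mathscr E+c_1D^2\le0\qquad\text{whenever }E\le\delta .
$$
Consequently, for some $C_0\ge1$,
\begin{equation}\label{apriori}
E(t)^2+\int_0^tD^2\,d\tau\le C_0E(0)^2\qquad\text{if }E\le\delta\text{ on }[0,t].
\end{equation}
Let $\epsilon=\min\{\delta/(2\sqrt{C_0}),\,1/C_0\}$. If $U_0$ lies in every $H^k$ and $E(0)\le\epsilon$, then \eqref{apriori} improves the bound $E\le\delta$ to $E\le\delta/2$. By continuity, $E\le\delta/2$ as long as the smooth solution exists. The solution is therefore global, and it satisfies \eqref{est} because $C_0\epsilon^2\le\epsilon$.

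Next let $U$ and $U'$ be two solutions in $L^\infty(0,T;H^3)$. By the equations, with the pressure removed by the Leray projection, they are Lipschitz in time with values in $H^1$. The $L^2$ energy estimate for their difference is thus legitimate, and it reads
\begin{equation}\label{stab}
\frac{d}{dt}\|U-U'\|^2\lesssim\|\na U'\|_{L^\infty}\|U-U'\|^2 .
\end{equation}
This proves uniqueness.

For general data as in the theorem, let $U_0^n$ be the truncation of $U_0$ to the frequencies $|\xi|\le n$. It is divergence free, lies in every $H^k$, and satisfies $\|U_0^n\|_{H^m}\le\|U_0\|_{H^m}\le\epsilon$. The corresponding global solutions $U^n$ obey \eqref{est}. By \eqref{stab} they form a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation they converge in $C([0,T];H^\sigma)$ for every $\sigma<m$. The limit $U$ solves \eqref{mhd}, and it inherits \eqref{est} by weak lower semicontinuity of the norms.

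If $m\ge4$, choose $\sigma\in(7/2,4)$. Then $\p_tU$, $\na P$ and the spatial derivatives of $U$ up to order two belong to $C([0,\infty);H^{\sigma-2})$. They are therefore continuous in $(x,t)$, and the solution is classical.
\end{proof}

\end{document}
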